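\documentclass{amsart}
\usepackage{amssymb,amsmath,esint,enumerate,hyperref}
\usepackage[letterpaper, margin=1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\AVR}{\operatorname{AVR}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\begin{document}
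\setlength\parindent{0pt}
\setlength\parskip{5pt}

\title{A superlinear gap theorem: nonnegative Ricci and small curvature concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martens proved that a complete manifold with nonnegative Ricci curvature, asymptotic volume ratio at least $v>0$ and $\int|\Rm|^{n/2}\leq \ep(n)v$ is Euclidean, and asked whether the linear dependence on $v$ is optimal. We show that it is not optimal in any dimension: the threshold can be raised to $c(n)\,v\log(e/v)$. When $n\equiv 2 \pmod 4$ it can be replaced by an explicit constant independent of $v$, and when $n=4$ we find its exact value for every $v$. The proof combines a Ricci flow whose estimates survive collapse with a circle action on a space of short loops.
\end{abstract}

\maketitle

\section{Introduction}

Hamilton's Ricci flow \cite{Hamilton},
\[
\frac{\partial}{\partial t}g(t)=-2\Rc_{g(t)},
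\]
can turn integral information about curvature into pointwise information. The borderline quantity for this purpose is the scale-invariant \emph{curvature concentration}
\[
E(g):=\int_M|\Rm|_g^{\frac n2}\,dV_g,\qquad |\Rm|^2=\sum R_{ijkl}^2 .
\]
Metrics with locally small curvature concentration were smoothed by the flow in \cite{CCL,CHL}, and more recently, without any Ricci curvature assumption, in \cite{LeeLee}. Chan \& Lee \cite{ChanLee} used this smoothing to prove a gap theorem for manifolds with $\Rc\geq0$ and positive asymptotic volume ratio
\[
\AVR(g):=\lim_{s\to\infty}\theta(x,s),\qquad \theta(x,s):=\frac{\Vol_gB_g(x,s)}{\omega_ns^n}.
\]
Their threshold depended on $\AVR(g)$ in an unspecified way. Martens made the dependence linear.

\begin{thm}[{\cite[Theorem 1.2]{Martens}}]\label{martens}
Let $(M^n,g)$, $n\geq4$, be complete with $\Rc_g\geq0$ and $\AVR(g)\geq v>0$. If $E(g)\leq(10n)^{-10n^3}v$, then $(M,g)$ is isometric to $\R^n$.
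\end{thm}

Following \cite{Martens}, let $f_n(v)\in(0,\infty]$ be the size of the gap, i.e., the infimum of $E(g)$ over all complete non-Euclidean $(M^n,g)$ with $\Rc_g\geq0$ and $\AVR(g)\geq v$. Since the Sobolev constant of $(M,g)$ is of order $\AVR(g)^{-2/n}$, the linear threshold is exactly what allows the curvature to be absorbed by the Sobolev inequality. Martens asked \cite[Question 1.3]{Martens} whether it is optimal, in the sense that $f_n(v)/v$ has a finite limit as $v\to0$. He also noted that it was unknown whether $f_n(v)\to0$. Our main result answers the first question negatively in all dimensions. For even $n$, put
\[
a_n:=\frac{(8\pi)^{n/2}\,(n/2)!}{2\,(n-2)!}\;\geq\;\Big(\frac{8\pi}{n}\Big)^{n/2}.
\]

\begin{thm}\label{main}
For $n\geq4$ there exists $c(n)>0$ such that the following holds. Let $(M^n,g)$ be complete (with no curvature bound assumed), with $\Rc_g\geq0$ and $\AVR(g)\geq v>0$. Then $(M,g)$ is isometric to $\R^n$ as soon as one of the following conditions holds:
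\begin{enumerate}[(a)]
\item $E(g)<c(n)\,v\log(e/v)$;
\item $n$ is even and $E(g)<a_nv$;
\item $n\equiv2\pmod4$ and $E(g)<a_n/2$.
\end{enumerate}
In particular, $f_n(v)/v\to\infty$ as $v\to0$.
\end{thm}

In dimension four we compute the gap exactly.

\begin{thm}\label{main4}
We have
\[
f_4(v)=\begin{cases}24\pi^2,&0<v\leq\frac14,\\ 48\pi^2,&\frac14<v\leq\frac12,\\ \infty,&\frac12<v\leq1.\end{cases}
\]
The value $48\pi^2$ is attained by the Eguchi-Hanson metric, and $24\pi^2$ by its free $\Z_2$-quotient.
\end{thm}

For odd $n$, the work of Cheeger \cite[Theorem 6.10]{Cheeger} and Colding \cite{Colding} shows that $\Rc_g\geq0$, $\AVR(g)>0$ and $E(g)<\infty$ already force $(M,g)$ to be Euclidean, so that $f_n\equiv\infty$. \emph{From now on we assume that $n=2m\geq4$ is even.} The theorems above show that $f_n$ is bounded away from zero unless $n\in\{8,12,16,\dots\}$. We do not settle this in the remaining dimensions.

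\begin{question}
Is $\inf_{v>0}f_n(v)>0$ when $n\geq8$ is divisible by $4$?
\end{question}

Above the linear threshold there is no reason to expect a long-time Ricci flow. We use a short-time flow instead, and extract from it a compact domain of the following kind.

\begin{defn}
A \emph{cap} is a connected domain $D=\{f\leq0\}$ in a complete manifold $(N^n,h)$ with $|\sec_h|\leq1$, such that:
\begin{enumerate}[(i)]
\item $f$ is smooth, $|\nabla f|\leq1$, $\{f\leq1\}$ is compact, and $\nabla f\neq0$, $\nabla^2f\geq0$ on $\{|f|\leq1\}$;
\item $\partial D$ is diffeomorphic to a spherical space form $S^{n-1}/\Gamma$, and $\pi_1(\partial D)\to\pi_1(D)$ is onto.
\end{enumerate}
We write $\widetilde D$ for the universal cover of $D$, with its intrinsic distance.
\end{defn}

Caps are orientable, because their boundaries are orientable and carry the fundamental group. Let $\Pf$ denote the Chern-Gauss-Bonnet form, normalized to integrate to $\chi$ on closed manifolds. The main results follow from the next two.

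\begin{thm}\label{main2}
Let $(M^n,g)$ be complete with $\Rc_g\geq0$, $\AVR(g)=v>0$ and $E=E(g)<\infty$.
\begin{enumerate}[(i)]
\item There is a cap $D$ with $|\Gamma|=1/v$ and $\int_M\Pf(g)=\chi(D)-v$.
\item If $E\geq a_nv$, there is a (possibly different) cap $D\subset(N,h)$ and a point $x\in D$ with
\[
\diam\widetilde D\leq C(n)\,E/v\qquad\text{and}\qquad\Vol_hB_h(x,1)\leq C(n)\,E .
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{capthm}
If $D\subset(N^n,h)$ is a cap and $x\in D$, then $\Vol_hB_h(x,1)\geq e^{-C(n)(1+\diam\widetilde D)}$.
\end{thm}

Let us describe what these two statements owe to earlier work. Cheeger \cite{Cheeger} proved that the cones arising under a lower Ricci bound, noncollapsing and bounded curvature concentration are of the form $\R^n/\Gamma$. This gives $1/v\in\mathbb N$, and so the last line of Theorem \ref{main4} is not new. The idea of reading the Euler form modulo $\Z$, which underlies Theorem \ref{main}(b), is also found in his $\ep$-regularity theorems. Noncollapsed necks in this setting were studied by Jiang \& Wei \cite{JW}, and the formula in Theorem \ref{main2}(i) is classical for Ricci-flat ALE spaces (see \cite{Nakajima}). The difficulty in Theorem \ref{main2}(ii) is that no constant may depend on a lower volume bound. We deal with this by rescaling $g$ conformally by its concentration scale, and then measuring everything against a weight which undoes the collapse and evolves by the heat equation.

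The picture behind Theorem \ref{capthm} comes from collapsing theory \cite{CFG}. Collapse with bounded curvature and diameter should produce a circle action on $\widetilde D$ without fixed points. Coning off the boundary would give an action with exactly one fixed point, which Smith theory forbids (cf.\ \cite{CF}). To obtain the exponential rate, we work with Gromov's short loops \cite{BK} and let the circle act on a loop space.

The paper is organized as follows. Section \ref{secmain} deduces the main results from Theorems \ref{main2} and \ref{capthm}. Section \ref{sechess} contains elliptic estimates, and Section \ref{secloops} proves Theorem \ref{capthm}. In Section \ref{secflow} we construct the Ricci flow, and in Section \ref{secfinal} we prove Theorem \ref{main2}. Unless stated otherwise, $C$ and $c$ denote positive dimensional constants which may change from line to line.

\section{Proof of Theorems \ref{main} and \ref{main4} from Theorems \ref{main2} and \ref{capthm}}\label{secmain}

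We start with a pointwise inequality.

\begin{lem}\label{pflem}
On any Riemannian $n$-manifold, $a_n|\Pf|\leq|\Rm|^{n/2}$.
\end{lem}

\begin{proof}
Let $\omega_i$ be an orthonormal eigenbasis of the curvature operator, with eigenvalues $\lambda_i$, so that $|\Rm|^2=4\sum\lambda_i^2$. Then
\[
\Pf=\frac1{(2\pi)^m\,m!}\sum_{i_1,\dots,i_m}\lambda_{i_1}\cdots\lambda_{i_m}\,|\omega_{i_1}\wedge\dots\wedge\omega_{i_m}|^2\,dV .
\]
Computing in a basis of the form $e^a\wedge e^b$ shows that $\sum_{i_2,\dots,i_m}|\omega\wedge\omega_{i_2}\wedge\dots\wedge\omega_{i_m}|^2=2^{1-m}(n-2)!\,|\omega|^2$ for every $2$-form $\omega$. Now use $|\lambda_{i_1}\cdots\lambda_{i_m}|\leq\frac1m\sum_j|\lambda_{i_j}|^m$ and $\sum|\lambda_i|^m\leq(|\Rm|/2)^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $(M,g)$ is not Euclidean and $E=E(g)<\infty$. All three thresholds are nondecreasing in $v\in(0,1]$, so we may assume $v=\AVR(g)$. By Theorem \ref{main2}(i) and the rigidity in Bishop-Gromov comparison, $1/v$ is an integer which is at least $2$. Lemma \ref{pflem} then gives
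\be\label{gbbound}
E\geq a_n|\chi(D)-v|\geq a_nv ,
\ee
so (b) fails.

Since $\partial D$ is a rational homology sphere and $\pi_1(D)$ is finite, Lefschetz duality gives $b_1(D)=b_{n-1}(D)=b_n(D)=0$, and nondegenerate pairings between $H^j(D;\Q)$ and $H^{n-j}(D;\Q)$ for $2\leq j\leq n-2$. If $m$ is odd, the pairing on $H^m$ is skew, so $b_m(D)$ is even and $\chi(D)$ is odd. Then \eqref{gbbound} gives $E\geq a_n(1-v)\geq a_n/2$, so (c) fails.

Finally, put $\Lambda=E/v\geq a_n$. Applying Theorem \ref{capthm} to the cap in Theorem \ref{main2}(ii) gives $C\Lambda v\geq e^{-C(1+\Lambda)}$. Hence $\log(e/v)\leq C\Lambda$, and (a) fails with $c(n)=1/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $(M^4,g)$ be non-Euclidean with $\Rc_g\geq0$, $\AVR(g)>0$ and $E(g)<\infty$. As above, $\AVR(g)=1/|\Gamma|\leq\frac12$. Since $a_4=32\pi^2$, \eqref{gbbound} reads
\[
E(g)\geq32\pi^2\big(1+b_2(D)-1/|\Gamma|\big).
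\]
If $|\Gamma|\geq4$, this is at least $24\pi^2$. If $|\Gamma|\in\{2,3\}$, then $|H_1(\partial D;\Z)|=|\Gamma|$ is not a square, so $\partial D$ does not bound a rational homology ball. Thus $b_2(D)\geq1$ and $E(g)\geq48\pi^2$.

Conversely, $32\pi^2\Pf=|\Rm|^2dV$ for Ricci-flat metrics. The Eguchi-Hanson metric on $T^*S^2$ has $\AVR=\frac12$ and $E=32\pi^2(2-\frac12)=48\pi^2$. The antipodal map of $S^2$ induces a free isometric involution of it, and the quotient $T^*\R P^2$ has $\AVR=\frac14$ and $E=24\pi^2$.
\end{proof}

\section{Hessian estimates independent of the volume}\label{sechess}

In this section and in Sections \ref{secflow} and \ref{secfinal}, $(M,g)$, $v$ and $E$ are as in Theorem \ref{main2}, and balls without a subscript are $g$-balls. We use volume comparison freely, as well as the Sobolev inequality (\cite[Lemma 3.5]{Martens}, see also \cite{SC})
\be\label{sob}
\Big(\int|F|^{\frac{2n}{n-2}}\,dV_g\Big)^{\frac{n-2}n}\leq C\,\theta(x,s)^{-\frac2n}\int|\nabla F|^2\,dV_g,\qquad F\in W_0^{1,2}(B(x,s)).
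\ee
The first lemma is a volume-normalized form of estimates in \cite{Cheeger} and \cite[Theorem 2.1]{CHL}.

\begin{lem}[Hessian bound]\label{hess}
There exists $\ep_1(n)>0$ such that the following holds. Suppose that
\be\label{small}
\int_{B(x,4s)}|\Rm|^{\frac n2}\,dV_g\leq\ep_1\theta(x,4s),
\ee
and that $s|\nabla f|+s^2|\Delta f|+s^3|\nabla\Delta f|\leq1$ on $B(x,4s)$. Then $s^{2n}\fint_{B(x,2s)}|\nabla^2f|^n\leq C$.
\end{lem}

\begin{proof}
Scale so that $s=1$, and put $H=\nabla^2f$ and $S=(1+|H|^2)^{1/2}$. Bochner's formula and $\Rc\geq0$ give $\fint_{B(x,3)}S^2\leq C$. Commuting derivatives gives
\[
\Delta H=\operatorname{div}Y+\Rm*H,\qquad |Y|\leq C(|\nabla\Delta f|+|\Rm||\nabla f|)\leq C(1+|\Rm|).
\]
Let $\xi$ be a Lipschitz cutoff function between $B(x,2)$ and $B(x,3)$, and let $\phi=\xi^k$ with $k=n^2$. Testing against $\phi^2S^{n-4}H$ and using Young's inequality, we get
\[
\fint|\nabla(\phi S^{\frac{n-2}2})|^2\leq C\fint\Big(\xi^{2k-2}S^{n-2}+\phi^2|Y|^2S^{n-4}+\phi^2|\Rm|S^{n-2}\Big),
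\]
with averages over $B(x,4)$. Put $I=\fint\phi^{\frac{2n}{n-2}}S^n$ and $\alpha=\frac{n-4}{n-2}$. By the choice of $k$, we have $\xi^{2k-2}S^{n-2}\leq(\phi^{\frac{2n}{n-2}}S^n)^\alpha(S^2)^{1-\alpha}$ on $B(x,3)$. So \eqref{sob}, \eqref{small} and H\"older's inequality yield
\[
I^{\frac{n-2}n}\leq CI^{\alpha}+CI^{\frac{n-4}n}+C\ep_1^{\frac2n}I^{\frac{n-2}n}.
\]
As $\alpha<\frac{n-2}n$, this bounds $I$ once $\ep_1$ is small.
\end{proof}

\begin{lem}[Cutoff functions]\label{cutoff}
For every ball $B(x,s)$ there is $\varphi\in C_c^\infty(B(x,2s);[0,1])$ with $\varphi=1$ on $B(x,s)$ and $s|\nabla\varphi|+s^2|\Delta\varphi|\leq C$. If \eqref{small} holds, then also $s^{2n}\fint_{B(x,2s)}|\nabla^2\varphi|^n\leq C$.
\end{lem}

\begin{proof}
Let $s=1$, and let $f_0$ be a smooth $2$-Lipschitz function within $\frac18$ of $\min\{d(x,\cdot),3\}$. Put $f=(1-\kappa\Delta)^{-1}f_0=\int_0^\infty e^{-t}e^{\kappa t\Delta}f_0\,dt$. Since $\Rc\geq0$, we have $|\nabla f|\leq2$ and $|f-f_0|\leq2\sqrt{2n\kappa}\leq\frac18$ for a suitable $\kappa=\kappa(n)$. Moreover $\Delta f=(f-f_0)/\kappa$ is bounded and Lipschitz. Take $\varphi=\chi(f)$, where $\chi=1$ on $(-\infty,\frac54]$ and $\chi=0$ on $[\frac32,\infty)$, and apply Lemma \ref{hess} to a multiple of $f$.
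\end{proof}

Fix $A=10^4n$. For $0<\delta\leq(10A)^{-1}$, we call $(p,R)$ a \emph{$\delta$-neck} if
\be\label{neckdef}
\theta(p,\delta R)\leq(1+\delta)\,\theta(p,R/\delta)\qquad\text{and}\qquad\int_{B(p,R/\delta)\setminus B(p,\delta R)}|\Rm|^{\frac n2}\,dV_g\leq\delta v .
\ee
We will always rescale so that $R=1$, and write $r=d(p,\cdot)$ and $\theta_p=\theta(p,1)$. By $\Psi$ we denote quantities which depend only on $n$ and $\delta$ and tend to zero with $\delta$. The next lemma is due to Cheeger \& Colding \cite[Section 4]{CC}. We recall the proof to show that no lower volume bound enters.

\begin{lem}[Radial function]\label{radial}
If $(p,1)$ is a $\delta$-neck, there is a function $u$ on $B(p,3A)$ with
\[
\Delta u=n,\qquad|\nabla u|\leq C,\qquad|u-\tfrac12r^2|\leq\Psi,\qquad\fint_{B(p,3A)}\Big(|\nabla^2u-g|^2+\big||\nabla u|^2-2u\big|\Big)\leq\Psi .
\]
\end{lem}

\begin{proof}
On $B=B(p,8A)$, solve $\Delta u=n$ with $f:=\frac12r^2-u\in W^{1,2}_0(B)$. The measure $\nu=n-\frac12\Delta r^2$ is nonnegative, and $\nu(B(p,s))=-\omega_ns^{n+1}\partial_s\theta(p,s)$ for almost every $s$. Integrating over $s\in[8A,9A]$ gives $\nu(B)\leq C\delta\Vol B$. Since $-\Delta f=\nu$, we have $f\geq0$. Comparison with a multiple of $d(z,\cdot)^{-n}$, where $r(z)=16A$, gives $f\leq C$. Hence $\fint_B|\nabla f|^2\leq C\delta$, and $\fint_Bf^2\leq C\delta$ by \eqref{sob}. The Cheng-Yau estimate bounds $|\nabla u|$ on $B(p,7A)$. So on $B(p,6A)$ we have $|f|\leq\Psi$ and $\fint||\nabla u|^2-2u|\leq\Psi$. Finally, integrate $\frac12\Delta(|\nabla u|^2-2u)\geq|\nabla^2u-g|^2$ against a cutoff function from Lemma \ref{cutoff}.
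\end{proof}

\section{Short loops and the volume of caps}\label{secloops}

We first recall some facts from \cite[Chapter 2]{BK}. Let $(N^n,h)$ be complete with $|\sec|\leq1$. A \emph{short loop} at $x$ is a geodesic loop $\alpha:[0,1]\to N$ based at $x$ of length $|\alpha|<1$. We identify it with its initial velocity. Every loop at $x$ of length less than $1$ lifts through $\exp_x$, and the endpoint of the lift is a short loop. Applying this to concatenations defines Gromov's product, which obeys the group axioms as long as total lengths stay below $1$. The affine holonomy $\hol(\alpha)$ is a Euclidean motion of $T_xN$, viewed as an $(n+1)\times(n+1)$ matrix. Its rotational part $O_\alpha$ is given by parallel transport, and its translational part has length $|\alpha|$. By \cite[Proposition 2.3.1]{BK},
\be\label{bk}
|\hol(\alpha\beta)-\hol(\alpha)\hol(\beta)|\leq C|\alpha||\beta|\qquad\text{if }|\alpha|,|\beta|\leq c.
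\ee
Put $\lambda(\alpha)=\hol(\alpha)-I$ and $\|\alpha\|=|\lambda(\alpha)|=(|\alpha|^2+|O_\alpha-I|^2)^{1/2}$. Then $\|\alpha^{-1}\|=\|\alpha\|$, and \eqref{bk} gives
\be\label{additive}
|\lambda(\alpha\beta)-\lambda(\alpha)-\lambda(\beta)|\leq C\|\alpha\|\|\beta\| .
\ee
By the implicit function theorem, the space of all short loops projects to $N$ by a local diffeomorphism. So a short loop can be \emph{slid} uniquely along a path of base points for as long as it stays short, and sliding respects products. Along a unit speed path, the first variation formula bounds the derivative of $|\alpha|$ by $|O_\alpha-I|$. The variation field is a bounded Jacobi field, so the covariant derivative of $O_\alpha$ is at most $C|\alpha|$. Therefore
\be\label{slide}
\text{sliding along a path of length $l$ multiplies $\|\alpha\|$ by at most $e^{Cl}$.}
\ee

\begin{proof}[Proof of Theorem \ref{capthm}]
Let $d=1+\diam\widetilde D$ and $V=\Vol B(x,1)$. We may assume that $V$ is smaller than a dimensional constant.

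\textbf{Step 1 (A loop of small norm)}

Let $s=V^{1/2n}$. The Jacobian of $\exp_x$ is bounded below on the ball of radius $s$, so some point has at least $cV^{-1/2}$ preimages there. Following the corresponding geodesics, and returning along a fixed one of them, produces that many distinct short loops of length at most $2s$. Two of them, say $\alpha\neq\beta$, satisfy $|O_\alpha-O_\beta|\leq CV^{1/2n^2}$. Let $\sigma$ be the least norm of a nontrivial short loop at $x$. By \eqref{bk},
\[
\sigma\leq\|\alpha\beta^{-1}\|\leq CV^{1/2n^2}.
\]
Let $K=e^{Cd}$, with $C$ so large that $K$ bounds the factor in \eqref{slide} for $l\leq2d$ and exceeds the dimensional constants met below. It suffices to prove $\sigma>K^{-4b-1}$ for some $b=b(n)$. So assume that $\sigma\leq K^{-4b-1}$.

\textbf{Step 2 (Rational coordinates)}

Let $G(s)$ be the set of short loops at $x$ with norm at most $K^s\sigma$. We choose $b$ so large that every product below has at most $K^b$ factors, all in $G(b)$. For such products, induction on \eqref{additive} gives
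\be\label{linear}
\Big|\lambda(\alpha_1\cdots\alpha_j)-\sum\lambda(\alpha_i)\Big|\leq CK^{4b}\sigma^2<\sigma/10 .
\ee
Thus a product is trivial if and only if $|\sum\lambda(\alpha_i)|<\sigma/2$. In particular these loops commute, and we write them additively. It also follows from \eqref{linear} that $q\alpha=0$ with $q\neq0$ implies $\alpha=0$, and that $|\lambda(\alpha)-\lambda(\beta)|\geq\sigma/2$ for distinct products $\alpha,\beta$.

Call $(\gamma_1,\dots,\gamma_k)$ \emph{$H$-independent} if $\sum n_i\gamma_i\neq0$ for all integers with $0<\max|n_i|\leq H$. Let $N_0=(n+1)^2$. For integers $0\leq s\leq2N_0<t$, let $k(s,t)\geq1$ be the largest $k\leq2N_0+1$ such that $G(s)$ contains a $K^t$-independent $k$-tuple. For such a tuple, the sums $\sum n_i\gamma_i$ with $0\leq n_i\leq K^t$ give at least $K^{tk}$ points of $\R^{N_0}$. They are $\sigma/2$-separated and have norm at most $2kK^{s+t}\sigma$. Hence $K^{tk}\leq K^{(s+t+1)N_0}\leq K^{2tN_0}$, which means $k(s,t)\leq2N_0$.

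The function $k(s,t)$ is nondecreasing in $s$ and nonincreasing in $t$. Put $L=2N_0+3$, and let $t$ run through $L,L^2,L^3,\dots$. By the pigeonhole principle there is first some $t\leq C(n)$ with $k(\cdot,t)=k(\cdot,Lt)$, and then some $s<2N_0$ with $k(s,t)=k(s+1,t)=:k$. Let $H=K^t$ and choose an $H^L$-independent tuple $\gamma_1,\dots,\gamma_k\in G(s)$. Every $\alpha\in G(s+1)$ then satisfies a relation
\be\label{relation}
q\alpha=\sum n_i\gamma_i,\qquad1\leq q\leq H,\quad|n_i|\leq H .
\ee
Since $2H^2\leq H^L$, the vector $[\alpha]=(n_i/q)\in\Q^k$ depends only on $\alpha$.

\textbf{Step 3 (A global field of loops)}

Let $\pi:\widetilde D\to D$ be the covering map and fix $\tilde x\in\pi^{-1}(x)$. Call a path in $\widetilde D$ \emph{admissible} if it starts at $\tilde x$ and has length less than $d$. If $P,P'$ are admissible and have the same endpoint, let $T_{P'P}$ denote sliding along $\pi P$ and back along $\pi P'$. It maps $G(s)$ into $G(s+1)$. Let $\mathsf M_{P'P}$ be the matrix with columns $[T_{P'P}\gamma_j]$. We claim that
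\[
\mathsf M_{P''P}=\mathsf M_{P''P'}\mathsf M_{P'P}.
\]
To see this, apply $T_{P''P'}$ to the relation \eqref{relation} for $T_{P'P}\gamma_j$, which gives $qT_{P''P}\gamma_j=\sum n_iT_{P''P'}\gamma_i$. Substitute \eqref{relation} for these $k+1$ loops, after clearing denominators. The result is a relation among the $\gamma_i$ with coefficients at most $(k+1)H^{k+2}\leq H^L$. These coefficients must vanish, and this is the claim.

Also $\mathsf M_{PP}=I$. Moreover $\mathsf M_{P'P}$ is unchanged under continuous deformations of the pair $(P,P')$, because the short loops at $x$ form a discrete set. Hence the pairs $(P,w)$ with $w\in\Q^k$, taken modulo $(P,w)\sim(P',\mathsf M_{P'P}w)$, form a local system on $\widetilde D$. It is trivialized near the endpoint of $P$ by appending short segments to $P$, and $l\mapsto(P|_{[0,l]},w)$ is parallel along $P$. So $\mathsf M_{P'P}$ is the monodromy around a closed path. As $\widetilde D$ is simply connected, $\mathsf M_{P'P}=I$. Then $q(T_{P'P}\gamma_1-\gamma_1)=0$ for some $1\leq q\leq H$, and so $T_{P'P}\gamma_1=\gamma_1$.

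Consequently, sliding $\gamma_1$ along admissible paths assigns to each $y\in\widetilde D$ a nontrivial short loop $X(y)$ at $\pi(y)$. It depends continuously on $y$, and $|X(y)|\leq K^{s+1}\sigma\leq\ell:=1/(10n)$.

\textbf{Step 4 (The circle action)}

Let $\sC$ be the set of $\ell$-Lipschitz curves $c:\R\to\widetilde D$ such that $\pi c$ is $1$-periodic and the short loop determined by $\pi c|_{[0,1]}$ is $X(c(0))$. The order of $\pi_1(D)$ divides $|\Gamma|$, so each $c\in\sC$ is $|\Gamma|$-periodic, and $\sC$ is compact in the uniform topology. By uniqueness of sliding, $\pi c|_{[t,t+1]}$ determines $X(c(t))$ for every $t$. Hence $S^1=\R/|\Gamma|\Z$ acts on $\sC$ by shifting the parameter.

Let $\mathrm{ev}(c)=c(0)$. A geodesic of length at most $\ell$ with endpoints in $D$ stays in $D$, because $f$ is convex on $\{0\leq f\leq1\}$. For $s\in[0,1]$, replace $\pi c|_{[0,s]}$ by the geodesic whose lift to $T_{\pi c(0)}N$ has the same endpoints, extend periodically, and lift to $\widetilde D$ starting at $c(0)$. This is a deformation retraction of $\sC$ onto the section given by $X$, and it preserves $\mathrm{ev}$. Thus
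\be\label{equiv}
\mathrm{ev}:\mathrm{ev}^{-1}(Y)\to Y\ \text{ is a homotopy equivalence for every }Y\subset\widetilde D .
\ee
Let $e\in H^2_{S^1}(\sC;\Q)$ be the Euler class in Borel equivariant cohomology. In the manner of \cite{FR}, we compute $e^{m-1}$ in two ways.

\emph{First, $e^{m-1}=0$.} Embed $\widetilde D$ in a Euclidean space. No $c\in\sC$ is constant, so by compactness there are finitely many Fourier coefficients of positive order which never vanish simultaneously. They give an equivariant map from $\sC$ to some $\mathbb C^Q\setminus\{0\}$ on which $S^1$ acts with nonzero weights. Therefore $e^Q=0$. Since $\partial\widetilde D$ is connected, $H^{n-1}(\widetilde D;\Q)\cong H_1(\widetilde D,\partial\widetilde D;\Q)=0$. So \eqref{equiv} gives $H^j(\sC;\Q)=0$ for all $j\geq n-1$. By the Gysin sequence
\[
H^{j+1}(\sC;\Q)\longrightarrow H^j_{S^1}(\sC;\Q)\xrightarrow{\ e\ }H^{j+2}_{S^1}(\sC;\Q),
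\]
multiplication by $e$ is injective in degrees $j\geq n-2$. Hence $e^{m-1}=0$.

\emph{Second, $e^{m-1}\neq0$.} For $0\leq j\leq m$ let $Y_j=\{|f\circ\pi+\frac12|\leq j\ell\}$, which is homotopy equivalent to $\partial\widetilde D$. Put $\sC_j=\mathrm{ev}^{-1}(Y_j)$, and note that $S^1\cdot\sC_j\subset\sC_{j+1}$ for $j<m$. We construct maps $\Phi_j:S^{2j-1}\to\sC_j$ which are equivariant for the Hopf action. Let $\Phi_1$ be the orbit of a point of $\sC_0$. If $j<m$, then $\Phi_j$ is null-homotopic in $\sC_j$ by \eqref{equiv}. For $j=1$ this is because $\pi\circ\mathrm{ev}\circ\Phi_1$ is a $|\Gamma|$-th power in $\pi_1(\pi(Y_1))\cong\Gamma$. For $1<j<m$ it is because $\pi_{2j-1}(S^{n-1})=0$. So $\Phi_j$ extends to a map from the disc $\{(z,s)\in S^{2j+1}\subset\mathbb C^j\times\mathbb C:s\in[0,1]\}$ into $\sC_j$. This map has a unique equivariant extension $\Phi_{j+1}:S^{2j+1}\to\sC_{j+1}$. Finally, $\Phi_m^*e^{m-1}$ generates $H^{n-2}(\mathbb CP^{m-1};\Q)$.

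This contradiction completes the proof.
\end{proof}

\section{A Ricci flow existence result without volume bounds}\label{secflow}

Given $\ep>0$, call a ball $B(y,s)$ \emph{concentrated} if $\int_{B(y,s)}|\Rm|^{n/2}\,dV_g\geq\ep\,\theta(y,s)$. A concentrated ball remains so when its radius is increased. Define
\[
\rho_0(x)=\inf\{d(x,y)+s: B(y,s)\text{ is concentrated}\}\in(0,\infty],\qquad\rho_*=\min\{\rho_0,\tfrac14\}.
\]
The function $\rho_*$ is $1$-Lipschitz. We have $\inf\rho_0>0$ because $E<\infty$ and $v\leq\theta\leq1$.

Write $\square=\partial_t-\Delta_{h(t)}$. Let $h(t)$ be a complete bounded curvature Ricci flow with $|\Rm|\leq1/t$. Let $f_0$ be bounded with bounded derivatives and $|\nabla f_0|\leq1$, and let $f_t$ be the bounded solution of $\square f_t=0$. Then $\square|\nabla f_t|^2=-2|\nabla^2f_t|^2$. The maximum principle and the Bernstein-Shi estimates give
\be\label{heat}
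|\nabla\Rm|\leq Ct^{-\frac32},\qquad|\nabla^jf_t|\leq Ct^{\frac{1-j}2}\quad(j=1,2,3),\qquad|f_t-f_0|\leq C\sqrt t .
\ee
Several ingredients of the next result are borrowed. These are the conformal completion \cite{CHL}, the evolution of $\int|\Rm|^{n/2}$ \cite{CCL}, and the passage between entropy and Sobolev inequalities \cite{Ye,Martens}. The weight $\psi_t$ is what makes the constants independent of the volume.

\begin{prop}\label{flow}
For every $L\geq1$ there exist $\ep\in(0,a_n)$, $\tau>0$ and $C$, depending only on $n$ and $L$, such that the following holds. Let $(p,1)$ be a $\delta$-neck with $\delta<\ep$, and let $\Omega=\{\frac34\leq r\leq2A\}$. Then there are an open set $N\supset B(p,3A-1)$, a complete bounded curvature Ricci flow $h(t)$, $t\in[0,\tau]$, on $N$, and measures $d\mu_t=e^{\psi_t}dV_{h(t)}$ such that:
\begin{enumerate}[(i)]
\item $h(0)=\rho^{-2}g$, where $\rho=1$ on $\Omega$ and $\rho\geq\rho_*/C$ on $B(p,2A)$;
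\item $|\Rm|_{h(t)}\leq1/t$ and $dV_{h(t)}\leq C\,dV_{h(0)}$;
\item $\mu_t(B_{h(t)}(x,s))\geq s^n/C$ for all $x\in N$ and $s\leq1$, and $C^{-1}\leq\theta_pe^{\psi_t}\leq C$ on $\Omega$;
\item the endpoints of a path in $B(p,2A)$ of $h(0)$-length $l$ are at $h(t)$-distance at most $C(l+1)$;
\item if $q\geq0$ is locally Lipschitz with $\square q\leq L(|\Rm|+t^{-1/2})q$ weakly, $\xi\geq0$ is smooth, and $\xi q$ has compact support, then
\[
\frac d{dt}\int\xi^2q^{\frac n2}d\mu_t+\int\xi^2|\Rm|q^{\frac n2}d\mu_t\leq C\int\big(|\nabla\xi|^2+\xi|\partial_t\xi|+t^{-\frac12}\xi^2\big)q^{\frac n2}d\mu_t .
\]
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $L$ is large depending on $n$. We will choose a small $\ep_2$, then a small $\ep\leq\ep_1$ and a large $K$, and finally a small $\tau$. In Steps 1--3, the constants $C$ and $c$ depend only on $n$ and $L$, and not on these choices.

\textbf{Step 1 (The initial metric)}

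Choose a maximal family of points $x_a\in\overline{B(p,5A)}$ such that the balls $B(x_a,r_a/3)$ are disjoint, where $r_a=\rho_*(x_a)/100$. This family is finite, and the balls $B(x_a,r_a)$ cover $B(p,5A)$. Put $U_a=B(x_a,2r_a)$ and $\theta_a=\theta(x_a,r_a)$. Each $U_a$ meets at most $C$ of the $U_b$, and for these $r_b/r_a$ and $\theta_b/\theta_a$ lie in $[C^{-1},C]$. The ball $B(x_a,4r_a)$ is not concentrated, so Lemma \ref{cutoff} applies in full to $B(x_a,r_a)$ and gives a function $\varphi_a$. On $B(p,5A)$ define
\[
\phi_a=\frac{\varphi_a}{\sum_b\varphi_b},\qquad\zeta=\sum_{r(x_a)\leq3A}\phi_a,\qquad\rho=4\,\frac{\zeta-\zeta_0}{1-\zeta_0}\sum_a\rho_*(x_a)\phi_a,\qquad\psi_0=-\sum_a\phi_a\log\theta_a,
\]
where $\zeta_0\in(\frac14,\frac12)$ is a regular value of $\zeta$. Let $N$ be the component of $\{\zeta>\zeta_0\}$ containing $p$, and let $h=\rho^{-2}g$. Then $\overline N$ is compact and $\rho$ is a defining function of its smooth boundary. So $(N,h)$ is complete and has bounded geometry of all orders. By \eqref{neckdef} and $\delta<\ep$, we have $\rho_*=\frac14$ on $\{\frac12\leq r\leq6A\}$, and (i) follows. On $U_a\cap N$ we have, with respect to $g$,
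\[
\rho\leq\min\{1,Cr_a\},\quad|\nabla\rho|+r_a|\Delta\rho|+r_a|\nabla\psi_0|\leq C,\quad C^{-1}\leq\theta_ae^{\psi_0}\leq C,\quad\int_{U_a\cap N}|\nabla^2\rho|^ndV_g\leq C\theta_a .
\]
In particular $\psi_0$ and the $\varphi_a$ are $C$-Lipschitz for $h$. The conformal change formulas give
\[
\sR_h=\rho^2\sR_g+2(n-1)\rho\Delta\rho-n(n-1)|\nabla\rho|^2\geq-C,\qquad|\Rm|_h\leq C\big(\rho^2|\Rm|_g+\rho|\nabla^2\rho|+1\big),
\]
where $\sR$ is the scalar curvature. Using $dV_h=\rho^{-n}dV_g$ and $(y-K/2)_+^{n/2}\leq(2/K)^{n/2}y^n$, we obtain
\be\label{initial}
\int_{U_a\cap N}(|\Rm|_h-K)_+^{\frac n2}\,d\mu_0\leq C\big(\ep+K^{-\frac n2}\big).
\ee
Next, apply \eqref{sob} on $U_a$ to $\varphi_a\rho^{1-\frac n2}F$, multiply by $\theta_a^{-\frac{n-2}n}$, and sum over $a$. This gives
\be\label{sob0}
\|F\|^2_{L^{2n/(n-2)}(\mu_0)}\leq C\int\big(|\nabla F|_h^2+F^2\big)\,d\mu_0,\qquad F\in C_c^\infty(N).
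\ee

Let $h(t)$ be the complete bounded curvature flow with $h(0)=h$ \cite{Shi}. It satisfies $\sR\geq-C$, which gives the bound on $dV_{h(t)}$. Let $\psi_t$ and $\varphi_{a,t}$ be the heat evolutions of $\psi_0$ and $\varphi_a$, and put
\[
w=(|\Rm|-K-\sqrt t)_+,\qquad \mathcal E(t)=\max_a\int_{U_a\cap N}w^{\frac n2}\,d\mu_t .
\]
Where $w>0$ we have $\square w\leq C|\Rm|^2-\frac12t^{-1/2}$. Hence $\square w\leq L(|\Rm|+t^{-1/2})w$ for $t\leq\tau$.

The function $w'=(|\Rm|-K+1-\sqrt t)_+$ has compact support at $t=0$, since $|\Rm|_h\leq C$ near $\partial N$. By the same computation, it satisfies $\square w'\leq C(|\Rm|+K)w'$. So it tends to zero at infinity, uniformly on compact time intervals. Thus $w=(w'-1)_+$ has compact support on such intervals, and $\mathcal E$ is continuous.

By \eqref{initial}, $\mathcal E(0)<\ep_2$. Let $[0,T)$, $T\leq\tau$, be the largest interval on which the flow exists and
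\be\label{boot}
t|\Rm|\leq1,\qquad\mathcal E(t)\leq\ep_2 .
\ee
On this interval \eqref{heat} is available. Let $\chi_a=\chi(\varphi_{a,t})$, where $0\leq\chi\leq1$, $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac34,\infty)$. Then $\chi_a$ is supported in $U_a$ and equals $1$ on $B(x_a,r_a)\cap N$. Moreover
\be\label{chia}
|\nabla\chi_a|+|\nabla\psi_t|+|\psi_t-\psi_0|\leq C,\qquad|\partial_t\chi_a|+|\partial_t\psi_t|\leq Ct^{-\frac12}.
\ee

\textbf{Step 2 (Weighted Sobolev inequality)}

For $\int f^2dV_{h(t)}=1$, put $F=e^{-\psi_t/2}f$ and
\[
W(t,f,s)=s\int\big(4|\nabla f|^2+\sR f^2\big)dV_{h(t)}-\int F^2\log F^2\,d\mu_t-\frac n2\log s .
\]
Up to an additive dimensional constant, this is Perelman's entropy plus $\int\psi_tf^2dV_{h(t)}$. Suppose $f^2$ solves the conjugate heat equation, with $f\in C_c^\infty(N)$ at the final time, and $ds/dt=-1$. Then Perelman's entropy is nondecreasing (\cite{Perelman}; see \cite[Theorem 7.1]{CTY} and \cite[Corollary 4.1]{Zhang} for complete flows of bounded geometry). The extra term is constant, because $\square\psi_t=0$. So $W$ is nondecreasing.

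At $t=0$, Jensen's inequality, \eqref{sob0} and $|\nabla\psi_0|_h\leq C$ give
\[
\int F^2\log F^2d\mu_0\leq\frac n2\log\int(|\nabla f|^2+f^2)\,dV_h+C\leq4s\int(|\nabla f|^2+f^2)\,dV_h-\frac n2\log s+C .
\]
As $\sR_h\geq-C$, we get $W(0,\cdot,s)\geq-C$ for $s\leq2$. Hence $W(t,\cdot,s)\geq-C$ for $s\leq1$. In terms of the Dirichlet form $Q(F)=\int(|\nabla F|^2+(\sR_++1)F^2)\,d\mu_t$, this implies
\[
\int F^2\log F^2\,d\mu_t\leq Cs\,Q(F)-\frac n2\log s+C\qquad\text{whenever }\int F^2d\mu_t=1 .
\]
Since $Q(F)\geq1$, the same holds for $s>1$. On any measure space, such a family of inequalities implies $\|F\|^2_{L^{2n/(n-2)}(\mu_t)}\leq CQ(F)$, with a constant depending only on $n$ and the constants above \cite[Sections 2.2 and 2.4]{Davies}. By H\"older's inequality,
\[
\int wF^2d\mu_t\leq\ep_2^{\frac2n}\sum_a\|\chi_aF\|^2_{L^{2n/(n-2)}(\mu_t)}\leq C\ep_2^{\frac2n}Q(F).
\]
Since $\sR_+\leq n(w+K+1)$, for small $\ep_2$ we can absorb the term containing $w$ in $Q$. We conclude that
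\begin{align}
\|F\|^2_{L^{2n/(n-2)}(\mu_t)}&\leq C\int\big(|\nabla F|^2+KF^2\big)d\mu_t,\label{sobt}\\
\int|\Rm|F^2d\mu_t&\leq C\ep_2^{\frac2n}\int|\nabla F|^2d\mu_t+CK\int F^2d\mu_t.\label{form}
\end{align}
The usual iteration over concentric balls (\cite[Lemma 3.1]{Martens}, which applies to any smooth positive measure) turns \eqref{sobt} into
\be\label{volt}
\mu_t(B_{h(t)}(x,s))\geq cs^n\qquad\text{for }s\leq K^{-1/2}.
\ee

\textbf{Step 3 (Uniform time)}

Let $q,\xi$ be as in (v), and put $F=\xi q^{n/4}$. By \eqref{chia} and $\sR\geq-C$, we have $\partial_td\mu_t\leq Ct^{-1/2}d\mu_t$. Integration by parts and Young's inequality give
\[
\frac d{dt}\int F^2d\mu_t\leq-c\int|\nabla F|^2d\mu_t+C\int|\Rm|F^2d\mu_t+C\int\big(|\nabla\xi|^2+\xi|\partial_t\xi|+t^{-\frac12}\xi^2\big)q^{\frac n2}d\mu_t .
\]
If $\ep_2$ is small and $K\leq\tau^{-1/2}$, then \eqref{form} yields (v) on $[0,T)$. Take $q=w$ and $\xi=\chi_a$. Each $U_a\cap N$ is covered by at most $C$ of the sets $\{\chi_b=1\}$, so by \eqref{initial} and the choice of constants,
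\[
\mathcal E(t)\leq C\big(\ep+K^{-\frac n2}\big)+C\ep_2\sqrt t\leq\ep_2/2 .
\]
Now suppose that $t|\Rm|\geq\frac12$ at some $(x,t)$. By \eqref{heat}, $w\geq1/(8t)$ on $B_{h(t)}(x,c\sqrt t)$. By \eqref{chia}, this ball lies in some $U_a$. Then \eqref{volt} gives $\mathcal E(t)\geq c$, which is false for small $\ep_2$. So both bounds in \eqref{boot} improve by a factor of two. Hence $T=\tau$, the flow extends to $[0,\tau]$, and (ii), (iii) and (v) hold.

\textbf{Step 4 (Distances)}

We prove (iv) by a packing argument, as in \cite[Lemma 4.2]{Martens}. It is enough to treat $l\leq1$. Choose a maximal set of points on the path with mutual $h(t)$-distances at least $2$. The unit $h(t)$-balls about them are disjoint. By \cite[Corollary 3.3]{ST} we have $d_{h(0)}\leq d_{h(t)}+C\sqrt t$, so these balls lie in an $h(0)$-ball of radius $3$ centered on the path. That ball lies in $B(p,2A+3)$. It meets at most $C$ of the $U_a$, because every $h(0)$-ball of radius $c$ lies in one of them. Each of these $U_a$ has $\mu_t(U_a)\leq C\mu_0(U_a)\leq C$. By (iii) there are at most $C$ points, and (iv) follows.
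\end{proof}

\section{Proof of Theorem \ref{main2}}\label{secfinal}

We first show that the flow turns the region enclosed by a neck into a cap. Let $(p,1)$ be a $\delta$-neck with $\delta$ small, and let $u$ be given by Lemma \ref{radial}. Fix a smooth nondecreasing function $\Theta$ which is the identity on $[1,A^2/2]$ and is constant on $(-\infty,\frac12]$ and on $[A^2,\infty)$. Then $u_0=\Theta(u)$ extends to $N$ and is locally constant outside $\Omega$. Let $u_t$ be its heat evolution along $h(t)$, and put
\[
H=\nabla^2u_t-h(t),\qquad Z=|\nabla u_t|^2-2u_t+2nt,\qquad q=|\Rm|+|H|+|Z| .
\]
The Hessian of $u_t$ solves the Lichnerowicz heat equation, so $\square|H|\leq C|\Rm|(|H|+1)$. Also $\square Z=-2|H|^2-4\operatorname{tr}H$, and $|H|\leq Ct^{-1/2}$ by \eqref{heat}. Therefore
\be\label{qest}
\square q\leq L\big(|\Rm|+t^{-\frac12}\big)q,\qquad q\leq Ct^{-1},\qquad|\nabla q|\leq Ct^{-\frac32}.
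\ee
These estimates use only $|\Rm|\leq1/t$ and $|u_0|+|\nabla u_0|\leq C$, so $L=L(n)$ is independent of the constants in Proposition \ref{flow}. We use that proposition with this $L$, which fixes $\ep=\ep(n)$.

\begin{prop}\label{neck}
For every $\eta\in(0,\eta_0(n)]$ there exist $t\in(0,\tau]$, $\delta>0$ and $\kappa\geq1$, depending only on $n$ and $\eta$, such that the following holds. If $(p,1)$ is a $\delta$-neck, then $D=\{u_t\leq3\}$ lies in $B(p,3)$ and is a cap in $(N,\kappa h(t))$, with $f=u_t-3$. Its boundary $S^{n-1}/\Gamma$ has sectional curvature at least $\frac1{12}$ in the metric induced by $h(t)$, and
\be\label{neckgb}
\Big|\theta_p-\frac1{|\Gamma|}\Big|\leq C\eta,\qquad\Big|\int_{B(p,1)}\Pf(g)-\chi(D)+\frac1{|\Gamma|}\Big|\leq C\eta .
\ee
\end{prop}

\begin{proof}
We take $t$ and $\delta$ so small that $|u_s-u_0|\leq\frac1{10}$ for $s\leq t$, and $|u-\frac12r^2|\leq\frac1{10}$.

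\textbf{Step 1 (Pointwise estimate)}

Let $\varphi:\R\to[0,1]$ be smooth, supported in $(\frac54,A^2/3)$, and equal to $1$ on $[\frac32,A^2/4+1]$. Put
\[
k=16n,\qquad\xi=\varphi(u_s)^{k/2},\qquad y(s)=\int\xi^2q^{\frac n2}d\mu_s .
\]
The support of $\xi$ lies in $\Omega$, so it has $\mu_s$-measure at most $C$. On this support at time zero, $\Rm$ is small in $L^{n/2}(\mu_0)$ by \eqref{neckdef}. By Lemmas \ref{radial} and \ref{hess}, $H$ is small in $L^2(\mu_0)$ and bounded in $L^n(\mu_0)$, while $Z$ is bounded and small in $L^1(\mu_0)$. Since $2\leq n/2<n$, interpolation gives $y(0)\leq\Psi$. By Proposition \ref{flow}(v), H\"older's inequality and $q\leq C/s$,
\be\label{yode}
y'+\int\xi^2|\Rm|q^{\frac n2}d\mu_s\leq Cs^{-\frac12}\int\varphi(u_s)^{k-2}q^{\frac n2}d\mu_s\leq Cs^{-\frac9{16}}y^{1-\frac2k}.
\ee
Integrating, we find $y(s)\leq\Psi+Cs^{7n/2}$.

Let $\mathcal N=\{2\leq u_t\leq A^2/4\}$, and suppose that $q>\eta$ at a point of $\mathcal N$ at time $t$. By \eqref{qest}, $q>\eta/2$ and $\xi=1$ on the ball of radius $c\eta t^{3/2}$ about it. Then $y(t)\geq c(\eta t)^{3n/2}$ by Proposition \ref{flow}(iii). This is impossible if we choose first $t\leq\eta^2$ and then $\delta$ small enough. Hence
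\be\label{pointwise}
|\Rm|+|\nabla^2u_t-h(t)|+\big||\nabla u_t|^2-2u_t\big|\leq C\eta\qquad\text{on }\mathcal N .
\ee
In particular $u_t$ has no critical points on the compact set $\mathcal N$. So $\mathcal N\cong\partial D\times[2,A^2/4]$, and $D'=\{u_t\leq A^2/4\}$ deformation retracts onto $D$. Since $D\subset B(p,3)\subset B(p,A/2)\subset D'$, both $D$ and $D'$ are connected.

For $a\in[2,3]$, the level set $\Sigma_a=\{u_t=a\}$ has principal curvatures $(2a)^{-1/2}+O(\eta)$ and sectional curvatures $(2a)^{-1}+O(\eta)$. A closed manifold whose curvature is sufficiently pinched near a positive constant is diffeomorphic to a spherical space form \cite{GKR}. This applies to each component of $\Sigma_a$.

\textbf{Step 2 (Fundamental group)}

We claim that $\partial\widetilde D$ is connected. This says that $\partial D$ is connected and that $\pi_1(\partial D)\to\pi_1(D)$ is onto, and so $D$ is a cap for large $\kappa$.

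Lift $g$, $r$ and $u$ to the universal cover of $D'$. The components of $\partial\widetilde D$ correspond to those of the preimage $\widetilde{\mathcal N}$ of $\mathcal N$. For each component of $\mathcal N$, choose a minimizing $g$-geodesic of length $A/2$ from $p$ to a point of it. The part of this geodesic where $r\geq3$ stays in that component. Say that a lift of $p$ \emph{sees} a component of $\widetilde{\mathcal N}$ if a lift of one of these geodesics runs from it into that component. Every lift of $p$ sees some component, and every component is seen. The balls of radius $3$ about the lifts of $p$ cover the connected set $\widetilde D$. So if the claim fails, there are two lifts of $p$ at distance at most $6$ (possibly equal) which see different components $\mathcal N_1$ and $\mathcal N_2$.

On the corresponding geodesics, take $x_1\in\mathcal N_1$ with $r(x_1)=200$, and $z\in\mathcal N_2$ with $r(z)=l:=600n$. Put $s=d_g(z,\cdot)-l+6$. Then $s(x_1)\leq212$. Also $s\geq r$ on $\mathcal N_1$, because every path from $z$ to $\mathcal N_1$ meets $\{r<3\}$. Consider
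\[
G=(s-100)_+^2-u\qquad\text{on the compact set }\ Y=\mathcal N_1\cap\{r\geq100\}\cap\{s\leq400\}.
\]
Minimizing paths from $z$ to $Y$ stay in $\{r\leq2l+400\}\subset\{r<A/2\}$, so Laplacian comparison applies. It gives $\Delta G\leq2+600(n-1)/l-n<0$ weakly. Hence $G$ attains its minimum on $\partial Y$. But $G\geq-5001$ where $r=100$, and $G>0$ where $s=400$, whereas $G(x_1)\leq112^2-19999<-7000$. This contradiction proves the claim.

\textbf{Step 3 (Volume and Euler form)}

By Klingenberg's injectivity radius estimate on the universal cover of $\Sigma_a$, together with volume comparison,
\be\label{area}
\Vol\Sigma_a=\big(1+O(\eta)\big)\,n\omega_n(2a)^{\frac{n-1}2}/|\Gamma|,\qquad a\in[2,3].
\ee
Let $\phi$ be smooth and nonincreasing, with $\phi=1$ on $(-\infty,2]$ and $\phi=0$ on $[3,\infty)$. For $s\in[0,t]$ put
\[
J(s)=-\int\phi'(u_s)\,dV_{h(s)},\qquad I(s)=\int\phi(u_s)\Pf(h(s)),\qquad J_0=-\int_{\R^n}\phi'(\tfrac12|x|^2)\,dx .
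\]
The first two integrands are supported in the orientable set $D'$.

At time $t$, the coarea formula, \eqref{pointwise} and \eqref{area} give $J(t)=J_0/|\Gamma|+O(\eta)$. In Chern's formula \cite{Chern} for $\{u_t\leq a\}$, the boundary integrand is the product of the principal curvatures divided by $n\omega_n$, plus terms containing a factor of $\Rm$. So $\int_{\{u_t\leq a\}}\Pf=\chi(D)-1/|\Gamma|+O(\eta)$. Averaging in $a$ against $-\phi'$ gives the same expression for $I(t)$.

At time $0$, Lemma \ref{radial} and \eqref{neckdef} give $|J(0)-\theta_pJ_0|\leq\Psi$. The metrics $h(0)$ and $g$ agree near the support of $d\phi(u_0)$, so Stokes' theorem gives $I(0)=\int\phi(u_0)\Pf(g)$. By \eqref{neckdef}, this is within $C\delta$ of $\int_{B(p,1)}\Pf(g)$. After decreasing $\delta$, it therefore suffices to show that $I$ and $J$ change by at most $C\sqrt t\leq C\eta$.

On $\{2\leq u_s\leq3\}$ we have $\xi=1$, and on $\Omega$ we have $dV_{h(s)}\leq Cd\mu_s$. As $y\leq C$ and $|\partial_su_s|\leq Cs^{-1/2}$, we get $|J'(s)|\leq Cs^{-1/2}$. For $I$, the Chern-Weil transgression formula gives $\partial_s\Pf=d\beta$ with $|\beta|\leq C|\nabla\Rm||\Rm|^{m-1}$. Hence
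\[
|I'(s)|\leq Cs^{-\frac12}+C\Big(\int\xi^2|\Rm|^{m-2}|\nabla\Rm|^2\,dV_{h(s)}\Big)^{\frac12}.
\]
Since $m\geq2$, we have $\square|\Rm|^m\leq-m|\Rm|^{m-2}|\nabla\Rm|^2+C|\Rm|^{m+1}$. Integrate this against $\xi^2$ in space and time, and note that $\int_0^t\int\xi^2|\Rm|^{m+1}\leq C$ by \eqref{yode}. We obtain $\int_0^t\int\xi^2|\Rm|^{m-2}|\nabla\Rm|^2\leq C$. Thus $|I(t)-I(0)|\leq C\sqrt t$, which proves \eqref{neckgb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(i) Fix $p\in M$. For each $\delta$, the pair $(p,R)$ is a $\delta$-neck for all large $R$. Applying Proposition \ref{neck} with $\eta_j\to0$ and suitable $R_j\to\infty$, we obtain caps $D_j$ with
\[
\frac1{|\Gamma_j|}\to v>0\qquad\text{and}\qquad\chi(D_j)-\frac1{|\Gamma_j|}\to\int_M\Pf(g).
\]
The integers $|\Gamma_j|$ and $\chi(D_j)$ are then eventually constant, which proves (i).

(ii) Put $\Lambda=E/v\geq a_n$. Take $\eta=\eta_0(n)$ in Proposition \ref{neck}, so that $t,\delta,\kappa$ are dimensional constants. Since $E>\ep v$, large balls are concentrated. Choose a concentrated ball $B(p,s_*)$ with $s_*\leq2\inf\rho_0$. By definition, $\theta(p,s_*)\leq E/\ep$.

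Consider the radii $R_j=\delta^{-2j-1}s_*$ for $j\geq0$. The annuli in \eqref{neckdef} for different $j$ are disjoint. So the first condition there fails for at most $\log(\Lambda/\ep)/\log(1+\delta)$ values of $j$, and the second for at most $\Lambda/\delta$ values. Hence $(p,R_j)$ is a $\delta$-neck for some $j\leq C\Lambda$. After rescaling so that $R_j=1$, we have
\be\label{twofacts}
\theta_p\leq CE\qquad\text{and}\qquad r_0:=\inf\rho_*\geq e^{-C\Lambda}.
\ee
Let $D\subset(N,\kappa h(t))$ be the resulting cap. A unit ball about a point of $\partial D$ lies in $\{2\leq u_t\leq4\}\subset\Omega$. By Proposition \ref{flow}(i) and (ii), its volume is at most $C\theta_p\leq CE$. It remains to bound the diameter.

\begin{claim}
Every $x\in B(p,3)$ is joined to a point outside $B(p,3)$ by a path in $B(p,20)$ along which $\int\rho_*^{-1}\,ds_g\leq C\Lambda$.
\end{claim}

\begin{proof}[Proof of Claim]
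Let $\gamma$ be a ray starting at $x$, let $s_j=(1.01)^jr_0$, and let $j_*$ be the first index with $s_{j_*}\geq10$. By \eqref{twofacts}, $j_*\leq C\Lambda$. Put
\[
B_j=B(\gamma(s_j),s_j/100),\qquad E_j=\int_{10B_j}|\Rm|^{\frac n2}\,dV_g ,
\]
where $aB_j$ is the concentric ball with $a$ times the radius. The balls $10B_j$ have bounded overlap, so $\sum E_j\leq CE$.

Let $s\leq s_j/100$. If $\rho_0(y)<s$, then $y$ lies in a concentrated ball $B(y',s)$. Hence
\[
\Vol B(y,4s)\leq Cs^n\theta(y',s)\leq Cs^n\int_{B(y,2s)}|\Rm|^{\frac n2}\,dV_g .
\]
Summing over a maximal $4s$-separated subset of $6B_j\cap\{\rho_0<s\}$ shows that this set has volume at most $Cs^nE_j$. Since $\Vol(6B_j)\geq cvs_j^n$, the layer cake formula gives
\[
s_j\fint_{6B_j}\rho_*^{-1}\leq C+\frac{CE_j}{vs_j^{n-1}}\int_0^{s_j/100}s^{n-2}\,ds\leq C\Big(1+\frac{E_j}v\Big).
\]
The balls $B_j$ and $B_{j+1}$ lie in $3B_j$ and have volume comparable to it. By the segment inequality \cite[Theorem 2.11]{CC}, the mean over $(y_j,y_{j+1})\in B_j\times B_{j+1}$ of the integral of $\rho_*^{-1}$ along a minimizing geodesic from $y_j$ to $y_{j+1}$ is at most $Cs_j\fint_{6B_j}\rho_*^{-1}$. Averaging over $B_0\times\dots\times B_{j_*}$, we find a broken geodesic $y_0y_1\cdots y_{j_*}$ along which $\int\rho_*^{-1}\leq C(j_*+\Lambda)$. The segment from $x$ to $y_0$ has length at most $2r_0$, and so adds at most $2$. This proves the claim.
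\end{proof}

By the claim and Proposition \ref{flow}(i) and (iv), every point of $D$ is within $h(t)$-distance $C\Lambda$ of $\partial D$. Lifting shortest paths to the boundary, the same holds in $\widetilde D$. Finally, $\partial\widetilde D$ is connected, and it has diameter at most $C$ by the Bonnet-Myers theorem. Thus $\diam\widetilde D\leq C\Lambda$, which completes the proof.
\end{proof}

\end{document}
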